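\documentclass{llncs}

\usepackage{amsmath,amssymb,proof}

\newcommand{\LL}{\mathbf{L}}
\newcommand{\Lomega}{\mathbf{L}^{\!+}_{\omega}}
\newcommand{\ACTomega}{\mathbf{ACT}_{\omega}}
\newcommand{\ALT}{\mbox{\sc alt}}
\newcommand{\BS}{\mathop{\backslash}}
\newcommand{\SL}{\mathop{/}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\push}{\mathsf{push}}
\newcommand{\pop}{\mathsf{pop}^{+}}
\newcommand{\choice}{\mathsf{choose}}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\run}[1]{\overset{#1}{\rightsquigarrow}}

\begin{document}

\title{The Lambek Calculus with Iteration:\\
A Short Proof of $\Pi_1^0$-Completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of $\Pi_1^0$-Completeness}
\institute{}

\maketitle

\begin{abstract}
Kuznetsov (2017) proved that the Lambek calculus with positive iteration,
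axiomatised by an $\omega$-rule, is $\Pi_1^0$-complete. This calculus has no
additive connectives, so the difficulty lies in expressing a choice between
finitely many alternatives. The known proof overcomes it by Safiullin's
construction of Lambek grammars with unique type assignment. We give a short
proof in which iteration itself makes the choice: to make a word optional,
write it twice and erase a positive number of copies. Correctness is checked
in one explicit language model, with no cut elimination and no analysis of
cut-free derivations. The only results taken without proof are textbook facts
on context-free grammars. The hard sequents use four variables and only one
of the two divisions.
\end{abstract}

\section{The Calculus and Its Language Interpretation}\label{S:calculus}

The calculus $\LL$ of Lambek~\cite{Lambek58} is a logic of three operations on
languages without the empty word: concatenation and its two residuals.
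Kuznetsov~\cite{Kuznetsov17} added a fourth one, {\em positive iteration,} and
proved that derivability in the resulting system $\Lomega$ is
$\Pi_1^0$-complete. Our aim is a simpler proof of this theorem. We begin by
recalling the system.

{\em Types} are formed from variables by means of the binary connectives
$\cdot$, $\BS$, $\SL$ and the postfix unary connective ${}^+$. We write
$A, B, C$ for types and $\Gamma, \Delta, \Pi$ for finite sequences of types.
A {\em sequent} is an expression $\Pi \to A$ with $\Pi$ non-empty. The last
condition, known as Lambek's restriction, applies to every sequent in the rules
below. The axioms of $\Lomega$ are the sequents $A \to A$, and its rules are
the six rules of $\LL$,
$$
\infer[(\to\BS)]{\Pi \to A \BS B}{A, \Pi \to B}
\qquad
\infer[(\BS\to)]{\Gamma, \Pi, A \BS B, \Delta \to C}
{\Pi \to A & \Gamma, B, \Delta \to C}
$$
$$
\infer[(\to\SL)]{\Pi \to B \SL A}{\Pi, A \to B}
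\qquad
\infer[(\SL\to)]{\Gamma, B \SL A, \Pi, \Delta \to C}
{\Pi \to A & \Gamma, B, \Delta \to C}
$$
$$
\infer[(\to\cdot)]{\Gamma, \Delta \to A \cdot B}{\Gamma \to A & \Delta \to B}
\qquad
\infer[(\cdot\to)]{\Gamma, A \cdot B, \Delta \to C}{\Gamma, A, B, \Delta \to C}
$$
together with the following ones, where $A^n$ stands for $n$ copies of $A$:
$$
\infer[(\to{}^+)_n,\ n \ge 1]{\Pi_1, \dots, \Pi_n \to A^+}
{\Pi_1 \to A & \ldots & \Pi_n \to A}
\qquad
\infer[({}^+\to)_\omega]{\Gamma, A^+, \Delta \to C}
{\bigl(\Gamma, A^n, \Delta \to C\bigr)_{n \ge 1}}
$$
The derivable sequents form the least set that contains the axioms and is
closed under the rules. As in~\cite{Kuznetsov17}, cut is not one of the rules.
It is admissible, but we shall not need this.

A {\em language model} over an alphabet $\Omega$ assigns a language
$\val{q} \subseteq \Omega^+$ to each variable $q$. The assignment extends to
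all types:
\begin{align*}
\val{A \cdot B} &= \val{A}\,\val{B}, &
\val{A \BS B} &= \{ u \in \Omega^+ \mid \val{A}\,u \subseteq \val{B} \},\\
\val{A^+} &= \textstyle\bigcup_{n \ge 1} \val{A}^n, &
\val{B \SL A} &= \{ u \in \Omega^+ \mid u\,\val{A} \subseteq \val{B} \}.
\end{align*}
A sequent $A_1, \dots, A_n \to B$ is {\em true} in the model if
$\val{A_1} \dots \val{A_n} \subseteq \val{B}$. Axioms are true, and each rule
preserves truth directly by these definitions (for $({}^+\to)_\omega$, because
concatenation distributes over unions). Hence we have {\em soundness:}
a derivable sequent is true in every language model.

\section{$\Lomega$ Is $\Pi_1^0$-Complete}\label{S:main}

The lower bound goes back to Buszkowski~\cite{Buszkowski07}, who reduced the
totality problem for context-free grammars to infinitary action logic
$\ACTomega$. There, the choice of a grammar rule for a given letter is
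expressed by additive conjunction, which $\Lomega$ lacks.
Kuznetsov~\cite{Kuznetsov17} replaces it with Safiullin's
theorem~\cite{Safiullin07} that one Lambek type per letter suffices for every
context-free language without the empty word. The proof of that theorem
combines Pentus' conjoinability criterion~\cite{Pentus94} with a detailed
analysis of cut-free derivations. The later version without Lambek's
restriction~\cite{Kuznetsov21} follows the same route. Vishnikin and
Okhotin~\cite{VishnikinOkhotin25} simulate the choice of a rule in basic
categorial grammars, using a string of types for each letter. Their
construction needs both divisions and a long case analysis.

These simulations of choice make no use of iteration. Our observation is that
a {\em positive} occurrence of $A^+$ already offers a choice, namely, of the
number of copies of $A$, and that this is enough. From~\cite{Kuznetsov17} we
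keep the source problem $\ALT_2$ and the type $(B^+ \cdot C^+)^+$, which
expresses quantification over words.

Besides the effective closure of context-free languages under homomorphisms,
union and concatenation, we use two classical facts.
\begin{enumerate}
\item The problem of whether a given context-free grammar generates all words
over its alphabet is $\Pi_1^0$-hard. Indeed, from a Turing machine one computes
a grammar that generates all words if{f} the machine accepts no
input~\cite[Sect.~8.6]{HopcroftUllman79}.
\item A context-free grammar that does not generate the empty word
$\varepsilon$ can be effectively transformed into an equivalent one in
{\em Greibach normal form}~\cite{Greibach65}. This means that every rule has
the form $N \Rightarrow a\beta$, where $a$ is a letter and $\beta$ is a
possibly empty word of non-terminals.
\end{enumerate}

Let $\ALT_2$ be the set of grammars $\Gc$ over $\{b,c\}$, in Greibach normal
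form, whose language $\Lc(\Gc)$ includes $(b^+c^+)^+ = b\,\{b,c\}^*\,c$.
This set is $\Pi_1^0$-hard. To see this, take a context-free language $M$ over
$\Sigma = \{a_1, \dots, a_d\}$ and the injective homomorphism
$h \colon a_i \mapsto b^i c$. Since $h(\Sigma^*)$ is regular, we can compute
a grammar in Greibach normal form for
$$
b\,\bigl( h(M) \cup (\{b,c\}^* - h(\Sigma^*)) \bigr)\,c,
$$
and this grammar is in $\ALT_2$ if{f} $M = \Sigma^*$.

We pass from grammars to types through a very simple kind of program.
A {\em stack} is a word over $\{x,y,z\}$, with its top on the right. For each
non-empty word $\alpha$ over $\{x,y,z\}$ there are two {\em instructions:}
\begin{itemize}
\item $\push(\alpha)$ turns a stack $\sigma$ into $\sigma\alpha$;
\item $\pop(\alpha)$ may turn $\sigma\alpha^e$ into $\sigma$, for any
$e \ge 1$; it fails on a stack that does not end with $\alpha$.
\end{itemize}
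A {\em program} is a finite, possibly empty, sequence of instructions, executed
from left to right. There are no states, tests or loops. We write
$\sigma \run{\pi} \tau$ if some execution of the program $\pi$ turns $\sigma$
into $\tau$, and we say that $\pi$ {\em clears} $\sigma$ if
$\sigma \run{\pi} \varepsilon$. Given programs $\pi_b$ and $\pi_c$ and a word
$w = a_1 \dots a_\ell$ over $\{b,c\}$, we put
$\pi_w = \pi_{a_1} \dots \pi_{a_\ell}$. The following statement involves no
logic; it is proved in Section~\ref{S:programs}.

\begin{proposition}\label{P:programs}
From a grammar $\Gc$ over $\{b,c\}$ in Greibach normal form one can compute
non-empty programs $\pi_b$ and $\pi_c$ such that, for all $w \in \{b,c\}^+$,
$$
w \in \Lc(\Gc) \iff \pi_w \text{ clears the stack } xy.
$$
\end{proposition}

Now regard $x$, $y$, $z$ as variables, so that a stack is a sequence of types,
and let $p$ be a fourth variable. Write $\alpha^\bullet$ for the product of the
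letters of $\alpha$. Each instruction $\iota$ receives a type $T(\iota)$:
$$
T(\push(\alpha)) = p \SL (p \SL \alpha^\bullet),
\qquad
T(\pop(\alpha)) = p \SL \bigl(p \cdot (\alpha^\bullet)^+\bigr).
$$
For a program $\pi$, let $T(\pi)$ be the sequence of the types of its
instructions. The type of $\push(\alpha)$ is a relative double negation, a
device used for encoding counter machines in~\cite{KKS22}.

\begin{lemma}\label{L:derive}
If $\pi$ clears $\sigma$, then $T(\pi), p, \sigma \to p$ is derivable in
$\Lomega$.
\end{lemma}

\begin{proof}
We use induction on the length of $\pi$. If $\pi$ is empty, then so is
$\sigma$, and the sequent is an axiom. Otherwise let $\pi = \iota\pi'$ and
$\Gamma = T(\pi')$.

If $\iota = \push(\alpha)$, then $\pi'$ clears $\sigma\alpha$, and we continue
from the induction hypothesis as follows:
$$
\infer[(\SL\to)]{p \SL (p \SL \alpha^\bullet), \Gamma, p, \sigma \to p}
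{\infer[(\to\SL)]{\Gamma, p, \sigma \to p \SL \alpha^\bullet}
 {\infer=[(\cdot\to)]{\Gamma, p, \sigma, \alpha^\bullet \to p}
  {\Gamma, p, \sigma, \alpha \to p}}
 & p \to p}
$$
If $\iota = \pop(\alpha)$, then $\sigma = \tau\alpha^e$, where $e \ge 1$ and
$\pi'$ clears $\tau$. The sequent $\alpha^e \to (\alpha^\bullet)^+$ is
derivable by $(\to\cdot)$ and $(\to{}^+)_e$, and we get
$$
\infer[(\SL\to)]
{p \SL \bigl(p \cdot (\alpha^\bullet)^+\bigr), \Gamma, p, \tau, \alpha^e \to p}
{\infer[(\to\cdot)]{\Gamma, p, \tau, \alpha^e \to p \cdot (\alpha^\bullet)^+}
 {\Gamma, p, \tau \to p & \alpha^e \to (\alpha^\bullet)^+}
 & p \to p}
$$
This completes the induction. \qed
\end{proof}

For the converse we read computations off a model, as Lafont~\cite{Lafont96}
did with phase semantics. Fix a finite set $I$ of instructions, treat them as
letters, and consider the language model over $\Omega = I \cup \{\#, x, y, z\}$
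given by
$$
\val{x} = \{x\}, \qquad \val{y} = \{y\}, \qquad \val{z} = \{z\},
$$
$$
\val{p} = \{ \pi \# \sigma \mid \pi \in I^*,\ \sigma \in \{x,y,z\}^*,\
\pi \text{ clears } \sigma \}.
$$

\begin{lemma}\label{L:model}
In this model, $\iota \in \val{T(\iota)}$ for every $\iota \in I$.
\end{lemma}

\begin{proof}
The type $T(\iota)$ has the form $p \SL A$. We take $u \in \val{A}$ and show
that $\iota u \in \val{p}$. Note that $\val{\alpha^\bullet} = \{\alpha\}$.

If $\iota = \push(\alpha)$, then $u\alpha \in \val{p}$. As $\#$ does not occur
in $\alpha$, we have $u = \pi\#\sigma$, where $\pi$ clears $\sigma\alpha$.
Hence $\iota\pi$ clears $\sigma$.

If $\iota = \pop(\alpha)$, then $u = \pi\#\tau\alpha^e$, where $e \ge 1$ and
$\pi$ clears $\tau$. Hence $\iota\pi$ clears $\tau\alpha^e$. \qed
\end{proof}

\begin{theorem}[S. Kuznetsov, 2017]\label{Th:main}
The set of sequents derivable in $\Lomega$ is $\Pi_1^0$-complete.
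\end{theorem}

\begin{proof}
Membership in $\Pi_1^0$ is shown in the Appendix. For hardness we reduce
$\ALT_2$ to derivability. Given $\Gc$, compute $\pi_b$ and $\pi_c$ by
Proposition~\ref{P:programs}. Let $B$ and $C$ be the products of the types in
$T(\pi_b)$ and in $T(\pi_c)$ respectively. We claim that $\Gc \in \ALT_2$
if{f} the sequent
\begin{equation}\label{E:sequent}
(B^+ \cdot C^+)^+,\ p,\ x,\ y \to p
\end{equation}
is derivable.

Let $\Gc \in \ALT_2$. Applying $({}^+\to)_\omega$ and $(\cdot\to)$ backwards,
first to the outer iteration, then to the copies of $B^+ \cdot C^+$, of $B^+$
and $C^+$, and of $B$ and $C$, we reduce~\eqref{E:sequent} to the sequents
$T(\pi_w), p, x, y \to p$ with $w \in (b^+c^+)^+$. For each such $w$ the
program $\pi_w$ clears $xy$, so all these sequents are derivable by
Lemma~\ref{L:derive}.

Conversely, let~\eqref{E:sequent} be derivable. Take for $I$ the set of
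instructions occurring in $\pi_b$ and $\pi_c$. By Lemma~\ref{L:model},
$\pi_b \in \val{B}$ and $\pi_c \in \val{C}$. Thus, for every
$w \in (b^+c^+)^+$, we have $\pi_w \in \val{(B^+ \cdot C^+)^+}$. Also
$\# \in \val{p}$, since the empty program clears the empty stack. By soundness,
$\pi_w \# xy \in \val{p}$. This says that $\pi_w$ clears $xy$, that is,
$w \in \Lc(\Gc)$. \qed
\end{proof}

\begin{remark}
The sequent~\eqref{E:sequent} has four variables and does not contain $\BS$.
The same reduction also works without Lambek's restriction, for the calculus
with Kleene star studied in~\cite{Kuznetsov21}. Read $A^+$ as $A \cdot A^*$.
The rules for ${}^+$ are then derivable, so our derivations remain valid.
In the model, replace $\Omega^+$ by $\Omega^*$; the proof of
Lemma~\ref{L:model} does not change. Thus the lower bound
of~\cite{Kuznetsov21} follows as well, again with one division.
\end{remark}

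\section{From Grammars to Programs}\label{S:programs}

It remains to prove Proposition~\ref{P:programs}. As in Greibach's hardest
context-free language~\cite{Greibach73}, each letter will offer a list of its
rules, one rule will be guessed, and the guess will be verified by
cancellation. We have to do this with $\push$ and $\pop$ alone.

The pair $\push(\gamma\gamma)\,\pop(\gamma)$ either appends $\gamma$ to the
stack or leaves the stack unchanged, provided that the stack did not already
end with $\gamma$. Markers made of the letter $z$ will secure this proviso, and
will also force exactly one of several optional words to be appended. For
non-empty words $v_1, \dots, v_k$ over $\{x,y\}$, where $k \ge 0$, put
$\gamma_r = v_r z^r$ and let $\choice(v_1, \dots, v_k)$ be the program
$$
\push(y)\quad
\push(\gamma_1\gamma_1)\,\pop(\gamma_1)\quad \dots \quad
\push(\gamma_k\gamma_k)\,\pop(\gamma_k)\quad
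\pop(z).
$$

\begin{lemma}\label{L:choice}
Let $\sigma$ be any stack and $\rho$ a stack without $z$. The program
$\choice(v_1, \dots, v_k)$ can turn $\sigma$ into $\rho$ if{f}
$\rho = \sigma y v_r$ for some $r$.
\end{lemma}

\begin{proof}
By induction on $r$, the stacks reachable just before the $r$-th pair of
instructions (for $r = k+1$, just before $\pop(z)$) are exactly
$$
\sigma y\, \gamma_{r_1} \dots \gamma_{r_j}, \qquad
j \ge 0,\quad 1 \le r_1 < \dots < r_j < r.
$$
Indeed, such a stack ends with fewer than $r$ letters $z$, so it does not end
with $\gamma_r$. Therefore the $r$-th pair either appends $\gamma_r$ or changes
nothing, and both outcomes are possible.

The final $\pop(z)$ needs $j \ge 1$, and it can erase only letters of the last
marker $z^{r_j}$. For the result to be free of $z$, it must erase this whole
marker and $j$ must be $1$. This leaves $\sigma y v_{r_1}$. Conversely, every
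stack $\sigma y v_r$ is obtained in this way. \qed
\end{proof}

Let $\Gc$ have non-terminals $N_1, \dots, N_n$, with $N_1$ as the start symbol,
and put $m = 2n+1$. The {\em code} of $N_i$ is the word $xy^i$, and the
{\em blank} is the word $\mu = xy^m$. For a word $\beta$ of non-terminals, let
$\overline{\beta}$ be the concatenation of their codes in reverse order, so
that the first non-terminal of $\beta$ is on top.

A stack is {\em well-formed} if it is a concatenation of codes and blanks.
This decomposition is unique, since it is obtained by cutting before each $x$.
The {\em content} $\cont(\sigma)$ of a well-formed stack is the word of
non-terminals read from top to bottom, with blanks skipped.

To apply a rule $N_i \Rightarrow a\beta$, we append
$y^{m-i}\,\overline{\beta}$ to the stack. If the code of $N_i$ was on top, it
turns into a blank. The blank is the same for all $i$, so one instruction can
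remove blanks whenever they are exposed. Formally, for $a \in \{b,c\}$ let
$v_1, \dots, v_k$ be the words $y^{m-i-1}\,\overline{\beta}$, one for each rule
$N_i \Rightarrow a\beta$ with this letter $a$. They are non-empty, as
$m-i-1 \ge n$. Define
$$
\pi_a = \choice(v_1, \dots, v_k)\ \push(\mu)\ \pop(\mu).
$$
The last two instructions turn $\rho$ into $\tau$ exactly when
$\rho = \tau\mu^e$ for some $e \ge 0$. So, for every $\sigma$ and every $\tau$
without $z$, Lemma~\ref{L:choice} gives
\begin{equation}\label{E:step}
\sigma \run{\pi_a} \tau \iff
\sigma\, y^{m-i}\, \overline{\beta} = \tau\mu^e
\text{ for some rule $N_i \Rightarrow a\beta$ and $e \ge 0$.}
\end{equation}

\begin{proof}[of Proposition~\ref{P:programs}]
The stack $xy$ is well-formed and has content $N_1$. Hence it suffices to prove
the following two claims for all $w \in \{b,c\}^*$ and all stacks $\sigma$.
Both are proved by induction on the length of $w$.

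\smallskip
{\em Claim 1. If $\pi_w$ clears $\sigma$, then $\sigma$ is well-formed and
$\cont(\sigma) \Rightarrow^* w$.}

If $w = \varepsilon$, then $\sigma = \varepsilon$. Let $w = aw'$, and let
$\sigma \run{\pi_a} \tau$, where $\pi_{w'}$ clears $\tau$. By the induction
hypothesis, $\tau$ is well-formed, hence free of $z$, and
$\cont(\tau) \Rightarrow^* w'$. By~\eqref{E:step}, for some rule
$N_i \Rightarrow a\beta$ the stack $\sigma y^{m-i}\overline{\beta}$ is
well-formed and has content $\cont(\tau)$. Since $\overline{\beta}$ is empty or
begins with $x$, the stack $\sigma y^{m-i}$ is well-formed too. It ends with at
least $m-i > n$ letters $y$, so its topmost block is the blank. Therefore
$\sigma = \sigma_0\, xy^i$ with $\sigma_0$ well-formed, and
$$
\cont(\sigma) = N_i\, \cont(\sigma_0) \Rightarrow a\beta\, \cont(\sigma_0)
= a\, \cont(\tau) \Rightarrow^* aw'.
$$

\smallskip
{\em Claim 2. If $\sigma$ is well-formed, has no blank on top, and
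$\cont(\sigma) \Rightarrow^* w$, then $\pi_w$ clears $\sigma$.}

If $w = \varepsilon$, then $\cont(\sigma)$ is empty, because every rule
produces a letter. With no blank on top, $\sigma$ itself is empty. Let
$w = aw'$. Then $\sigma = \sigma_0\, xy^i$ for some $i \le n$, and a leftmost
derivation of $w$ from $\cont(\sigma)$ starts with a rule
$N_i \Rightarrow a\beta$ such that $\beta\,\cont(\sigma_0) \Rightarrow^* w'$.
Let $\tau$ be obtained from
$\sigma y^{m-i}\overline{\beta} = \sigma_0\,\mu\,\overline{\beta}$ by removing
blanks from the top as long as there are any. Then
$\sigma \run{\pi_a} \tau$ by~\eqref{E:step}. Since
$\cont(\tau) = \beta\,\cont(\sigma_0)$, the induction hypothesis shows that
$\pi_{w'}$ clears $\tau$. \qed
\end{proof}

\section{Further Questions}

The argument above leaves the following points unsettled.

\begin{enumerate}
\item Our sequents use the product. Is the fragment with only $\SL$ and ${}^+$
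decidable? A unidirectional lower bound is known when subexponentials are
added~\cite{Kuznetsov21sub}.
\item The sequents of~\cite{Kuznetsov17} use both divisions, but only negative
occurrences of ${}^+$. Ours use one division, but also positive occurrences
of ${}^+$. We do not know whether both restrictions can be imposed at once.
\item We avoid Safiullin's theorem and do not reprove it, since our types $B$
and $C$ contain iteration. Could an explicit language model give a short proof
of that theorem too?
\end{enumerate}

\section*{Appendix: A Direct Proof of the Upper Bound}

The upper bound for $\ACTomega$ is due to Palka~\cite{Palka07}, and
\cite{Kuznetsov17} refers to her argument. For completeness we include a direct
proof for $\Lomega$. It uses an ordinal rank of the kind introduced by Palka,
but replaces her elimination of iteration with bounded proof search. A related
approach, via non-well-founded proofs, is due to Das and Pous~\cite{DasPous18}.

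Call an instance of a rule an {\em inference,} counting axioms as inferences
without premises. We need two properties of the rules.

First, a sequent is the conclusion of only finitely many inferences. These can
be listed effectively, and their premises can be computed. (In $(\to{}^+)_n$,
the number $n$ is at most the length of the antecedent.)

Second, let the {\em rank} of $A_1, \dots, A_\ell \to A_0$ be the natural
(commutative) sum of the ordinals $\omega^{|A_0|}, \dots, \omega^{|A_\ell|}$,
where $|A|$ is the length of $A$. In passing from a conclusion to a premise, we
delete the principal type, possibly delete other types, and add finitely many
proper subtypes of the principal one. So each premise has smaller rank than the
conclusion.

Let $\Dc_0$ be the set of all sequents. Let $\Dc_{k+1}$ consist of the
conclusions of those inferences whose first $k+1$ premises (all premises, if
there are fewer) lie in $\Dc_k$. By the first property, the relation
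$S \in \Dc_k$ is decidable, uniformly in $S$ and $k$. By induction on $k$, we
have $\Dc_{k+1} \subseteq \Dc_k$, and every derivable sequent is in $\Dc_k$.

Conversely, suppose that $S \in \Dc_k$ for all $k$. We show that $S$ is
derivable, by induction on its rank. Among the finitely many inferences with
conclusion $S$, there is one that witnesses $S \in \Dc_{k+1}$ for infinitely
many $k$. Each premise of this inference lies in $\Dc_k$ for infinitely many
$k$, and hence for all $k$. By the induction hypothesis all its premises are
derivable, and therefore so is $S$.

Thus $S$ is derivable if{f} $\forall k\ (S \in \Dc_k)$, which is a $\Pi_1^0$
condition. \qed

\end{document}
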